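\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Zp}{\Z_p}
\newcommand{\Qp}{\Q_p}
\newcommand{\Cp}{\mathbf{C}_p}
\newcommand{\Qpbar}{\overline{\Q}_p}
\newcommand{\Bb}{\mathbf{B}}
\newcommand{\BdR}{\Bb_{\mathrm{dR}}^+}
\newcommand{\Be}{\Bb_{\mathrm{e}}}
\newcommand{\DdR}{\mathbf{D}_{\mathrm{dR}}}
\newcommand{\Dcris}{\mathbf{D}_{\mathrm{cris}}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ec}{\mathcal{E}}
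\newcommand{\KK}{\mathbb{K}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\tl}{\tilde{\ell}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cores}{cores}

\title{\textbf{Exceptional perfectoid fields and the question of Coates and Greenberg}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We show that the description of the Kummer image over perfectoid fields due to Coates and Greenberg does not extend to irreducible crystalline representations of dimension at least two. Every such representation with Hodge--Tate weights \((0,\dots,0,k)\), \(k\geq2\), has non-trivial defect over some perfectoid field linearly disjoint from the field which it cuts out. Conversely, over any perfectoid field, at most one irreducible representation can behave in this way, and it has a single positive weight. The fields are constructed by deforming an untilt in a ring of Lipschitz functions.
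\end{abstract}
\noindent{\small\textbf{Mathematics Subject Classification (2020):} Primary: 11R23. Secondary: 11F80, 14G45.}
\tableofcontents

\section{Introduction}

Coates and Greenberg~\cite[p.~131]{CG} asked whether their description of the Kummer image of an abelian variety over a deeply ramified field has an analogue for general \(p\)-adic representations. We prove that the exact analogue is false, already for modular forms, and we determine the effective irreducible crystalline representations for which it fails.

\subsection{Motivation}

Fix a finite extension \(K\) of \(\Qp\), a de Rham representation \(V\) of \(G_K\), and a stable lattice \(T\subset V\). Let \(L/K\) be an algebraic extension whose completion \(\hat L\) is perfectoid, that is, a deeply ramified extension. The local conditions of Bloch and Kato~\cite{BK} over the finite subextensions of \(L\) give, in the limit, subgroups
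\[
\HH^1_e(L,V/T)\subseteq\HH^1_f(L,V/T)\subseteq\HH^1_g(L,V/T)\subseteq\HH^1(L,V/T).
\]
Write \(V^{\leq0}\) for the largest quotient of \(V\) without positive Hodge--Tate weight, and \(T^{\leq0}\) for the image of \(T\) in it. For the Tate module of an abelian variety, the theorem of Coates and Greenberg says that \(\HH^1_e(L,V/T)\) is the kernel of the map to \(\HH^1(L,V^{\leq0}/T^{\leq0})\). If \(V\) is irreducible and has a positive weight, the analogous statement is the equality
\begin{equation}\label{eq:CG}
\HH^1_e(L,V/T)=\HH^1(L,V/T).
\end{equation}
By Tate duality, it amounts to the vanishing of the module of universal norms \(\HH^1_{\mathrm{Iw},g}(K,L,T^*(1))\). The following results are known.
\begin{itemize}
\item Ponsinet proved the analogue for all \(L\) when the weights of \(V\) are \(\leq1\)~\cite{Po1}. He extended it to weights \(\leq n\) when \(L\) is dense in \((\BdR/\Fil^n)^{G_L}\)~\cite{Po2}. For \(n=2\) this density fails for Kummer towers~\cite{IZ} and for ramified \(\Zp\)-extensions~\cite{Be2}. He also showed that the vanishing of universal norms forces \(\hat L\) to be perfectoid~\cite{Po3}.
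\item For the cyclotomic extension, Perrin-Riou~\cite{PR} and Berger~\cite{Be1} treated all weights. There the analogue holds unless \(G_L\) acts trivially on a subquotient of \(V\), as it does on \(\Qp(2)\).
\item When \(L\) contains a twisted cyclotomic extension, Berger~\cite{Be3} recently showed that the analogue holds up to finite corank.
\end{itemize}
These results suggest that \eqref{eq:CG} should hold whenever \(V\) has dimension at least \(2\) and remains irreducible over \(L\).

\subsection{Main results}

We call a de Rham representation \(V\) of \(G_K\) \emph{exceptional over \(L\)} if it is irreducible under \(G_L\), has a positive Hodge--Tate weight, and does not satisfy \eqref{eq:CG}. Our main result is the existence of exceptional representations of every dimension \(\geq 2\).

\begin{theorem}\label{thm:A}
Let \(V\) be an irreducible crystalline representation of \(G_K\) of dimension \(\geq2\), with Hodge--Tate weights \((0,\dots,0,k)\) and \(k\geq2\). There exists an algebraic extension \(L/K\) such that
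\begin{enumerate}
\item the field \(\hat L\) is perfectoid,
\item the groups \(G_L\) and \(G_K\) have the same image in \(\GL(V)\), and
\item \(\HH^1(L,V/T)/\HH^1_e(L,V/T)\simeq(\Qp/\Zp)^r\), where \(r=\dim_{\Qp}\End_{G_K}(V)\geq1\).
\end{enumerate}
\end{theorem}

The second result explains the shape of the weights. It requires neither a density hypothesis nor a bound on the weights.

\begin{theorem}\label{thm:B}
Assume that \(\hat L\) is perfectoid, and let \(V\) be exceptional over \(L\).
\begin{enumerate}
\item Counted with multiplicity, \(V\) has exactly one positive weight, and this weight is \(\geq2\).
\item Every representation exceptional over \(L\) is isomorphic to \(V\) as a representation of \(G_L\).
\item \(\HH^1(L,V/T)/\HH^1_e(L,V/T)\simeq(\Qp/\Zp)^r\), where \(r=\dim_{\Qp}\End_{G_L}(V)\).
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:C}
Let \(V\) be an irreducible crystalline representation of dimension \(\geq2\), whose weights are \(\geq0\) and not all zero. The following are equivalent.
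\begin{enumerate}
\item The equality \eqref{eq:CG} holds for every \(L\) such that \(\hat L\) is perfectoid and \(V\) is irreducible under \(G_L\).
\item The weights of \(V\) are not of the form \((0,\dots,0,k)\) with \(k\geq2\).
\end{enumerate}
\end{corollary}

\begin{example}
Let \(f\) be a newform with rational coefficients, of weight \(w\geq4\) and level prime to \(p\), such that \(p\mid a_p(f)\). One may take Ramanujan's \(\Delta\) and \(p\in\{2,3,5,7\}\). Theorem~\ref{thm:A} applies, with \(r=1\), to the attached representation \(V\) of \(G_{\Qp}\) with weights \((0,w-1)\). The eigenvalues of the crystalline Frobenius have complex absolute value \(p^{-(w-1)/2}\), so the three Bloch--Kato groups coincide~\cite[\S6.3]{Po2}. Hence there is a deeply ramified \(L/\Qp\) with
\[
\HH^1_{\mathrm{Iw},f}(\Qp,L,T^*(1))\simeq\Zp .
\]
As \(\HH^0(L,V^*(1)/T^*(1))\) is finite, a generator has infinite order at all large finite levels.
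\end{example}

\begin{remark}
Theorem~\ref{thm:A} shows that the bound on the weights in~\cite{Po1} is optimal, and that the density hypothesis in~\cite{Po2} cannot be removed, even when \(L\) is disjoint from the field cut out by \(V\).
\end{remark}

\begin{remark}
We do not decide whether \(V\) can be exceptional when it has one positive weight \(\geq2\) and also a negative weight. This case includes the self-dual twists of modular forms. We also make no claim that the extensions in Theorem~\ref{thm:A} are Galois.
\end{remark}

\subsection{Outline of the proof}

By the method of~\cite{Po1,Po2}, the failure of \eqref{eq:CG} in Theorem~\ref{thm:A} amounts to the existence of a non-zero continuous linear form on \((\BdR/\Fil^k)^{G_L}\) which kills both \(L\) and the sections of a vector bundle \(\Ec_+(V)\) on the Fargues--Fontaine curve. We take the form \(x\mapsto\Res\langle x,dS\rangle\), where \(S\) is a section of \(\Ec_+(V^*(1))\). It kills sections by the residue theorem, and it kills algebraic numbers because their differential is zero.

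The difficulty is that functions on a perfectoid annulus cannot be differentiated: \(dS\) only makes sense if \(S\) is Lipschitz. We start from a continuous section over a Kummer tower, and we correct it into a Lipschitz section by letting its pole move. Moving the pole changes the untilt. This extra parameter raises the slope of the linearised problem to \(1\), which is exactly what is needed to solve it in Lipschitz functions. Finally, a Lipschitz untilt is the completion of an algebraic extension.

For Theorem~\ref{thm:B}, we put a derivation on an ultraproduct of the finite subextensions of \(L\). Linear forms which kill \(L\) give horizontal vectors in a connection of rank one, whereas linear forms on Galois cohomology give vectors which are independent over the constants.

Several ingredients have precedents. Lipschitz functions are close to the \(C^1\) vectors of~\cite{Be2}. The Taylor expansion of algebraic numbers in \(\BdR\) is in the spirit of~\cite{Col}. The independence over constants is analogous to that of logarithmic differentials in~\cite{Ax}. The two series in Proposition~\ref{prop:linear} follow a standard argument for \(\varphi\)-modules~\cite[\S6.2]{KL}.

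\subsection{Organisation of the article}

Section~\ref{sec:forms} expresses \eqref{eq:CG} in terms of linear forms. Section~\ref{sec:ultra} studies the ultraproduct. Section~\ref{sec:lip} introduces Lipschitz untilts, and section~\ref{sec:deform} constructs the Lipschitz section. The main results are proved in section~\ref{sec:main}.

\subsection{Notation}

Algebraic extensions of \(\Qp\) lie in a fixed \(\Qpbar\), with completion \(\Cp\). We normalise \(v(p)=1\) and \(|p|=1/p\), and \(|m|\) is the \(p\)-adic absolute value even if \(m\) is a rational exponent. Cohomology is continuous. The weight of \(\Qp(1)\) is \(1\), and \((\Cp\otimes V)_i\) denotes the part of weight \(i\). We write \(\Be=\Bb_{\mathrm{cris}}^{\varphi=1}\) and \(\Bb_i=\BdR/t^i\), and \(\theta\) is the projection to \(\Cp\). If \(\hat L\) is perfectoid, \(A=W(\Oc_{\hat L}^\flat)\) and \(\xi\) generates the kernel of \(\theta\) on \(A\), then \(\Bb_i^{G_L}=A[1/p]/\xi^i\), and the image of \(A\) is open and bounded in this Banach algebra.

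\section{Linear forms on Galois cohomology}\label{sec:forms}

In sections~\ref{sec:forms} and~\ref{sec:ultra}, the field \(\hat L\) is perfectoid.

\subsection{Fontaine's universal extension}\label{subsec:recall}

For \(V\) de Rham, put \(t_V=\DdR(V)/\Fil^0\). Let \(\Ec_+(V)\) be the vector bundle on the Fargues--Fontaine curve glued from \(\Be\otimes V\) and the lattice \(\BdR\otimes V+\BdR\otimes_K\DdR(V)\). Its global sections form a Banach representation \(E_+(V)\), and there is an exact sequence
\[
0\to V\to E_+(V)\to\hat t_V\to0,
\]
where \(\hat t_V\) is the quotient of this lattice by \(\BdR\otimes V\); see~\cite[\S8]{Fo} and~\cite[\S6.4]{Po2}. We denote by \(\delta\) the connecting map \(\hat t_V^{G_L}\to\HH^1(L,V)\). We use the same letter for the connecting map of
\begin{equation}\label{eq:fund}
0\to V\to\Fil^{-1}\Be\otimes V\to\Cp(-1)\otimes V\to0,
\end{equation}
which exists for any representation of \(G_L\). Both are restrictions of the connecting map of the fundamental exact sequence. We use the following known facts.
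\begin{enumerate}
\item[(F1)] The functor \(\HH^2(L,-)\) vanishes on finitely generated \(\Zp\)-modules, so \(\HH^1(L,-)\) is right exact on them~\cite[\S4.1]{Po2}.
\item[(F2)] For a lattice \(T\), the group \(\HH^1(L,\Oc_{\Cp}\otimes T)\) is killed by \(\mm_L\). Every finite-dimensional \(\Cp\)-representation of \(G_L\) is spanned by its invariants. This is Tate's almost \'etale descent~\cite{Ta,CG}.
\item[(F3)] If the slopes of an equivariant vector bundle are \(>0\), then \(\HH^1(L,-)\) vanishes on its global sections~\cite[Remarque~9.4.2]{FF}. The slopes of \(\Ec_+(V)\) are \(>0\) if \(V^{\leq0}=0\)~\cite[\S5.3]{Po2}.
\item[(F4)] The map \(\hat t_V^{G_L}\to\HH^1(L,V/T)\) induced by \(\delta\) has open kernel, and the image of \(t_V\otimes_KL\) is \(\HH^1_e(L,V/T)\)~\cite[\S4.2, \S6.4]{Po2}.
\end{enumerate}

\subsection{Bounded forms}

A linear form \(z:\HH^1(L,V)\to\Qp\) is \emph{bounded} if it is bounded on the image of \(\HH^1(L,T)\). By (F4), \(z\circ\delta\) is then continuous on \(\hat t_V^{G_L}\). Let \(N(L,V)\) be the space of bounded forms which vanish on \(\delta(t_V\otimes_KL)\).

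\begin{lemma}\label{lem:dual}
If \(N(L,V)\) has finite dimension \(r\), then \(\HH^1(L,V/T)/\HH^1_e(L,V/T)\simeq(\Qp/\Zp)^r\). The equality \eqref{eq:CG} holds if and only if \(N(L,V)=0\).
\end{lemma}
\begin{proof}
By (F1), \(\HH^1(L,V/T)=\HH^1(L,T)\otimes\Qp/\Zp\), whose Pontryagin dual is \(\Hom_{\Zp}(\HH^1(L,T),\Zp)\). An element \(z\) of this dual is orthogonal to \(\HH^1_e(L,V/T)\) if and only if it maps the \(\Qp\)-vector space \(\delta(t_V\otimes L)\) into \(\Zp\), that is, to zero. So the dual of the quotient is a \(\Zp\)-submodule of \(N(L,V)\) which spans it and contains no line.
\end{proof}

Given a bounded form \(z\), call a \(G_L\)-stable lattice \(T'\) \emph{admissible} if \(z(\HH^1(L,T'))\subseteq\Zp\).

\begin{lemma}\label{lem:minimal}
There is a smallest \(G_L\)-quotient \(V_z\) of \(V\) such that \(z\) factors through \(\HH^1(L,V_z)\), and \(V_z\) has a largest admissible lattice \(T_z\). The pair \((V_z,T_z)\) is unchanged if \(L\) is replaced by a finite Galois extension \(L'\) and \(z\) by \(z\circ\cores\).
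\end{lemma}
\begin{proof}
By (F1), a sum of two admissible lattices is admissible. Let \(M\) be the union of all of them, and let \(V'\) be the largest \(\Qp\)-subspace of \(M\). By (F1) again, a subrepresentation lies in \(M\) if and only if \(z\) kills its cohomology. Hence \(V_z=V/V'\). The module \(T_z=M/V'\) contains no line, so it is a lattice, and it is the image of an admissible lattice. Any admissible lattice of \(V_z\) is the image of a stable lattice of \(V\), which is then admissible. So \(T_z\) is the largest one.

The conjugates under \(G_L\) of a lattice admissible for \(z\circ\cores\) are admissible, so it suffices to consider \(G_L\)-stable lattices. For these, corestriction is surjective by (F1). Thus \(M\) does not change.
\end{proof}

\section{The ultraproduct of a deeply ramified tower}\label{sec:ultra}

\subsection{The derivation}

Write \(L\) as an increasing union of finite extensions \(K_n\) of \(\Qp\), with ramification indices \(e_n\geq2\). Let \(W_n\) be the ring of Witt vectors of the residue field of \(K_n\), let \(\pi_n\) be a uniformiser, and let \(F_n\in W_n[X]\) be its minimal polynomial. The monomials of \(F_n'(\pi_n)\) have distinct valuations, so
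\[
F_n'=p^{m_n}G_n,\qquad G_n\in W_n[X],\qquad 0\leq v(G_n(\pi_n))<1.
\]
The sequence \(m_n\) is non-decreasing, and it tends to infinity because \(L\) is deeply ramified~\cite[\S2]{CG}.

Fix a non-principal ultrafilter on the indices; limits in \(n\) are taken along it. Let \(\KK\) be the ring of bounded sequences \(a_n\in K_n\), modulo those with \(\lim|a_n|=0\). It is a complete valued field containing \(\hat L\). Let \(\kappa\) be its residue field.

For \(a\in K_n\), write \(a=P(\pi_n)\) with \(P\in W_n[1/p][X]\) of degree \(<e_n\), and set \(\partial_na=\pi_nP'(\pi_n)\). Then \(|\partial_na|\leq|a|\). For an arbitrary \(P\in W_n[X]\), division by \(F_n\) gives
\[
\partial_n(P(\pi_n))\equiv\pi_nP'(\pi_n)\pmod{p^{m_n}}.
\]
Hence the \(\partial_n\) define a continuous derivation \(\partial_\infty\) of \(\KK\). Put \(\partial=(\pi_nG_n(\pi_n))_n^{-1}\partial_\infty\), so that
\[
\partial\big((P_n(\pi_n))_n\big)=\big(P_n'(\pi_n)/G_n(\pi_n)\big)_n\qquad\text{for }P_n\in W_n[X].
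\]
The field of constants \(\KK^\partial\) is closed and contains the algebraic elements, so it contains \(\hat L\).

\begin{lemma}\label{lem:constants}
The residue field of \(\KK^\partial\) is contained in the perfect field \(\kappa_0=\bigcap_r\kappa^{p^r}\).
\end{lemma}
\begin{proof}
Let \(c=(c_n)\in\KK^\partial\) with \(|c|\leq1\), and let \(r\geq1\). Choose multiples \(l_n\geq0\) of \(p^r\) such that \(\lim l_n/e_n=0\) and \(\pi_n^{l_n}c_n\) is integral. Then \(u=(\pi_n^{l_n})\) is a \(p^r\)-th power, \(|u|=1\), and \(|\partial_\infty(uc)|\leq p^{-r}\). Write \(\pi_n^{l_n}c_n=\sum_{i<e_n}a_i\pi_n^i\) with \(a_i\in W_n\). For almost all \(n\), we have \(|ia_i\pi_n^i|\leq p^{1/2-r}\) for all \(i\), hence \(|a_i\pi_n^i|\leq p^{-1/2}\) if \(p^r\nmid i\). The sum of the other terms is a \(p^r\)-th power modulo \(p\).
\end{proof}

\subsection{Horizontal forms}

Let \(\MM\) be the set of maps \(\KK\to\Qp\) of the form \((a_n)\mapsto\lim\mu_n(a_n)\), where the \(\mu_n:K_n\to\Qp\) are linear forms of bounded norm. It is a \(\KK\)-vector space, by \((c\mu)(a)=\mu(ca)\). It has dimension one, because the dual of \(K_n\) is a \(K_n\)-line on which \(\|c\mu_n\|=|c|\,\|\mu_n\|\). It is stable under \(\mu\mapsto\mu\circ\partial\). A continuous linear form \(\lambda\) on \(\hat L\) restricts to each \(K_n\), and so extends to an element \(\lambda^*\in\MM\).

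We call \(\mu\) \emph{horizontal} if \(\mu\circ\partial=0\). In that case
\begin{equation}\label{eq:leibniz}
(y\mu)\circ\partial=-(\partial y)\mu\qquad(y\in\KK).
\end{equation}
So the horizontal forms make up a \(\KK^\partial\)-vector space of dimension at most one.

\begin{lemma}\label{lem:nilpotent}
If \(\mu\in\MM\) satisfies \(\mu\circ\partial^r=0\) for some \(r\geq1\), and \(\mu\) is non-zero on \(\KK^\partial\), then \(\mu\) is horizontal.
\end{lemma}
\begin{proof}
Take \(r\) minimal and suppose \(r\geq2\). Then \(\nu=\mu\circ\partial^{r-1}\) is horizontal and non-zero. Write \(\mu=y\nu\). By \eqref{eq:leibniz}, \(\partial^{r-1}y=\pm1\), so there is \(x\in\KK\) with \(\partial x=1\). Every constant \(c\) is then equal to \(\partial^r(cx^r/r!)\), and is killed by \(\mu\). This is a contradiction.
\end{proof}

Let \(A\) and \(\xi\) be as in the notation. The ring \(A\) contains each \(W_n\). Choose \(x_n\in A\) with \(\theta(x_n)=\pi_n\), and put \(b_n=\theta(F_n(x_n)/\xi)\).

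\begin{lemma}\label{lem:b}
Up to a sequence tending to zero, \((b_n)\) represents an element \(b\in\KK^\partial\) with \(|b|=1\).
\end{lemma}
\begin{proof}
In the ring of Witt vectors of the residue field of \(L\), the image of \(x_n\) is divisible by \(p\), so those of \(F_n(x_n)\) and \(\xi\) both have valuation one. Hence \(b_n\) is a unit.

Fix \(l\). For \(n\geq l\), write \(\pi_l=Q(\pi_n)\) and \(F_l(Q)=F_nU_n\), with \(Q,U_n\in W_n[X]\). Since \(Q(x_n)\equiv x_l\bmod\xi\) and \(p^{m_l}\) divides \(F_l'\), we have \(b_nU_n(\pi_n)\equiv b_l\bmod p^{m_l}\). Moreover \(F_nU_n'=F_l'(Q)Q'-F_n'U_n\) is divisible by \(p^{m_l}\), hence so is \(U_n'\). Thus \((b_n)\) is within \(p^{-m_l}\) of the element \(b_l/(U_n(\pi_n))_n\) of \(\KK\), whose image under \(\partial_\infty\) has absolute value \(\leq p^{-m_l}\). Let \(l\) tend to infinity.
\end{proof}

\begin{proposition}\label{prop:horizontal}
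Let \(i\geq1\), let \(\Lambda\) be a continuous linear form on \(\Bb_i^{G_L}\) which vanishes on \(L\), and put \(\lambda(a)=\Lambda(\xi^{i-1}a)\) for \(a\in\hat L\). Then \(\lambda^*\) is horizontal. If \(i=1\), it is zero.
\end{proposition}
\begin{proof}
The case \(i=1\) is clear. Assume that \(i\geq2\) and \(\lambda\neq0\). Let \(\mathcal D_n=G_n^{-1}\,d/dX\). For \(P\in W_n[X]\), we have in \(\Bb_i\)
\begin{equation}\label{eq:taylor}
P(\pi_n)=\sum_{l=0}^{i-1}\frac{(-F_n(x_n))^l}{l!\,p^{lm_n}}\,(\mathcal D_n^lP)(x_n).
\end{equation}
Indeed, the right-hand side is a morphism of \(W_n\)-algebras in \(P\), it kills \(F_n\), and it lifts evaluation at \(\pi_n\in\Cp\). There is only one such morphism.

As \(G_n(\pi_n)\) divides \(p\), the element \(G_n(x_n)\) divides \(p^i\) in \(A/\xi^i\). So the elements \((\mathcal D_n^lP)(x_n)\), for \(l<i\), are bounded independently of \(n\) and \(P\). Multiply \eqref{eq:taylor} by \(p^{(i-1)m_n}\) and apply \(\Lambda\). The left-hand side gives zero, and the terms with \(l<i-1\) tend to zero. Therefore, for any \(P_n\in W_n[X]\),
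\[
\lim\lambda\big(b_n^{i-1}(\mathcal D_n^{i-1}P_n)(\pi_n)\big)=0.
\]
This says that \((b^{i-1}\lambda^*)\circ\partial^{i-1}=0\). Since \(b\) is a non-zero constant, \(\lambda^*\circ\partial^{i-1}=0\), and Lemma~\ref{lem:nilpotent} applies.
\end{proof}

\subsection{Linear independence over the constants}

Let \(z\) be a bounded form on \(\HH^1(L,V)\), and let \(\mathcal W=(\Cp(-1)\otimes V_z)^{G_L}\). For \(w\in\mathcal W\) and \(a\in\hat L\), put \(\lambda_w(a)=z(\delta(aw))\).

\begin{proposition}\label{prop:independent}
Assume that \(\mu_p\subset L\) and that \(G_L\) acts trivially on \(T_z/pT_z\). Then each \(\lambda_w\) is continuous, and \(w\mapsto\lambda_w^*\) induces an injection \(\KK^\partial\otimes_{\hat L}\mathcal W\to\MM\).
\end{proposition}
\begin{proof}
Let \(v_1,\dots,v_d\) be a basis of \(M=T_z(-1)\). By (F2), there are \(w_i\in(\Oc_{\Cp}\otimes M)^{G_L}\) with \(w_i\equiv v_i\bmod p^{1/2}\). They form a basis of \(\mathcal W\). Put \(\varpi=\zeta_p-1\) and \(\nu_i(b)=\lambda_{w_i}(\varpi^pb)\). We must show that the \(\nu_i^*\) are independent over \(\KK^\partial\).

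By (F1), \(z\) reduces to a form \(\bar z\) on \(\HH^1(L,T_z/p)=\hat L^\times\otimes M/p\). We claim that, for \(v(b)>-1/2\),
\begin{equation}\label{eq:kummer}
\nu_i(b)\in\Zp\qquad\text{and}\qquad\nu_i(b)\equiv\bar z\big(\exp(\varpi^pb)\otimes v_i\big)\pmod p.
\end{equation}
In particular \(\nu_i\) is continuous. The sequence \eqref{eq:fund} is obtained from the logarithm \(\varprojlim_{x\mapsto x^p}(1+\mm_{\Cp})\to\Cp\) by tensoring with \(M\). Put \(a=\varpi^pb\). The element \(\exp(aw_i)\) of \((1+\mm_{\Cp})\otimes M\) is invariant. So \(\delta(aw_i)\) comes from a class in \(\HH^1(L,T_z)\), whose reduction is the coboundary of any \(p\)-th root of \(\exp(aw_i)\). Such a root is \(x\otimes v_i+\exp(a(w_i-v_i)/p)\), where \(x^p=\exp(a)\). Since \(gv_i\equiv v_i\bmod pM\), its coboundary is congruent to \((gx/x)\otimes v_i\) modulo \((1+\varpi\mm_{\Cp})\otimes M\). This subgroup meets \(\mu_p\otimes M\) trivially, which proves \eqref{eq:kummer}.

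The elements of \(1+\varpi^p\mm_{\hat L}\) are \(p\)-th powers. For \(v(b)>-1/(2p)\), both \((1+\varpi b)^p\) and \(\exp(\varpi^p(b^p-b))\) are congruent to \(1+\varpi^p(b^p-b)\) modulo \(\varpi^p\mm_{\hat L}\). Passing to the limit, we obtain, for \(b\in\KK\), the congruences modulo \(p\)
\begin{equation}\label{eq:frob}
\nu_i^*(b)\equiv0\ \text{ if }v(b)>0,\qquad\nu_i^*(b^p)\equiv\nu_i^*(b)\ \text{ if }v(b)>-1/(2p).
\end{equation}

Consider the vectors \(c\in\Oc_\KK^d\) for which there is \(\epsilon>0\) such that \(\sum_i\nu_i^*(c_ib)\in p\Zp\) whenever \(v(b)>-\epsilon\). By \eqref{eq:frob}, they form the preimage of a subspace \(\mathcal R\subseteq\kappa^d\), and \((c_i^p)\in\mathcal R\) implies \((c_i)\in\mathcal R\).

Suppose that the \(\nu_i^*\) are dependent over \(\KK^\partial\). Dividing a relation by its largest coefficient and using Lemma~\ref{lem:constants}, we find that \(\mathcal R\cap\kappa_0^d\neq0\). This space is stable under the inverse of Frobenius, so its reduced echelon basis lies in \(\mathbf F_p^d\). By \eqref{eq:kummer}, there are then a non-zero \(\bar v\in M/p\) and \(\epsilon>0\) such that \(\bar z(u\otimes\bar v)=0\) for all \(u\in\hat L\) with \(v(u-1)>p/(p-1)-\epsilon\).

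These \(u\) generate \(\hat L^\times/\hat L^{\times p}\). Indeed, as \(\hat L\) is perfectoid, every class contains some \(1+x\) with \(v(x)\geq1\). There is \(y\) with \(y^p\equiv x\bmod px\), and \((1+x)(1+y)^{-p}=1+x'\) with \(v(x')\geq1+v(x)/p\). Iterating this brings the valuation above \(p/(p-1)-\epsilon\).

Thus \(\bar z\) kills the cohomology of the line \(\mu_p\otimes\bar v\) of \(T_z/p\). If \(T'\) is the preimage of this line in \(T_z\), then \(p^{-1}T'\) is admissible. This contradicts the maximality of \(T_z\).
\end{proof}

\section{Lipschitz untilts}\label{sec:lip}

Let \(\mathbf k\) be the residue field of \(K\), let \(W=W(\mathbf k)\) with Frobenius \(\sigma\), and let \(K_0=W[1/p]\). Let \(\pi\) be a uniformiser of \(K\), with minimal polynomial \(E\in W[X]\) of degree \(e\). Let \(K_\infty=K(\pi^{1/p^\infty})\). The tilt \(F\) of \(\hat K_\infty\) is the completed perfection of \(\mathbf k(\!(\pi^\flat)\!)\), and we put \(X=[\pi^\flat]\). Fix a rational number \(a\) with \(a<1/e<pa\), and put \(I=[a,pa]\).

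\subsection{Lipschitz functions and residues}

For a compact interval \(J\subset(0,\infty)\), let \(B_J\) be the ring of series \(f=\sum_{m\in\Z[1/p]}f_mX^m\), with \(f_m\in K_0\), such that for each \(r\in J\) the family \(|f_m|p^{-mr}\) tends to zero along the cofinite filter. It is the ring attached in~\cite{FF} to \(F\) and the annulus \(v(X)\in J\). We write \(B_r\) if \(J=\{r\}\). For \(\tau\in[0,1]\), put
\[
|f|_{r,\tau}=\sup_m\,\max(1,\tau|m|)\,|f_m|\,p^{-mr},\qquad\|f\|_\tau=\sup_{r\in J}|f|_{r,\tau}.
\]
The last supremum is attained at an endpoint. We call \(f\) \emph{Lipschitz} if \(\|f\|_1<\infty\). Since \(|m+m'|\leq\max(|m|,|m'|)\), the Lipschitz functions form a subring \(\Lip_J\), which is a Banach algebra for each \(\|\cdot\|_\tau\) with \(\tau>0\). Closed balls for \(\|\cdot\|_\tau\) are closed for \(\|\cdot\|_0\). Finite sums are Lipschitz, and are dense in \(B_J\).

We will use the following observation several times: \emph{if \(f\) is Lipschitz, then \(\|f\|_\tau=\|f\|_0\) for all small \(\tau\).} If \(f\) has integer exponents, this holds for all \(\tau\). Constants implicit in \(O(\cdot)\) never depend on \(\tau\).

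The Frobenius \(\varphi(f)=\sum\sigma(f_m)X^{pm}\) satisfies \(|\varphi f|_{r,0}=|f|_{pr,0}\) and
\begin{equation}\label{eq:phi}
|\varphi f|_{r,\tau}\leq|f|_{pr,\tau},\qquad|\varphi^{-1}f|_{r,\tau}\leq p\,|f|_{r/p,\tau}.
\end{equation}

For \(b\in B_r\) and \(f\in\Lip_r\), the series \(\int_rb\,df=\sum_mm\,b_{-m}f_m\) converges in \(K_0\), and is continuous in \(b\). Expanding the series gives
\begin{equation}\label{eq:rules}
\int_rdf=0,\quad\int_rb\,d(fg)=\int_rbf\,dg+\int_rbg\,df,\quad\int_r\varphi(b)\,d\varphi(f)=p\,\sigma\Big(\int_{pr}b\,df\Big).
\end{equation}
If \(b\) and \(f\) are given on both boundary circles of \(I\), we put
\[
\Res(b\,df)=\Tr_{K_0/\Qp}\Big(\int_ab\,df-\int_{pa}b\,df\Big).
\]
This is zero if \(b\in B_I\) and \(f\in\Lip_I\).

\subsection{Deformations of the Kummer tower}\label{subsec:untilts}

We say that a property holds for \emph{small} \(\eta\in\Lip_I\) if there is \(\epsilon>0\) such that it holds whenever \(\|\eta\|_\tau\leq\epsilon\) for some \(\tau\in(0,1]\). We put
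\[
Y=X+\eta,\qquad\xi=E(Y).
\]

\begin{proposition}\label{prop:untilt}
For small \(\eta\), the following hold.
\begin{enumerate}
\item The element \(\xi\) is a unit in \(\Lip_a\) and in \(\Lip_{pa}\), and \(\Res(\xi^{-1}d\xi)=[K:\Qp]\).
\item The ring \(F^\sharp=B_I/\xi\) is a perfectoid field with tilt \(F\).
\item Embed \(K\) in \(F^\sharp\) by \(\pi\mapsto Y\). The algebraic closure \(L_\eta\) of \(K\) in \(F^\sharp\) is dense.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) On the circles \(r=a\) and \(r=pa\), we have \(\xi=X^e(1+u)\) and \(\xi=E(0)(1+u)\) respectively, with \(|u|_{r,\tau}<1\). By \eqref{eq:rules}, \(\int_ru^n\,du=0\) for all \(n\geq0\). So the two integrals of \(\xi^{-1}d\xi\) are \(e\) and \(0\).

(2) Let \(\mathcal P\subset\Lip_I\) be the subspace of series with exponents in \([0,e)\). Apply division by \(E\) separately to each class of exponents modulo \(\Z\); the factor \(\max(1,\tau|m|)\) is constant on such a class. We find that \((q,\rho)\mapsto Eq+\rho\) is an isomorphism \(\Lip_I\oplus\mathcal P\to\Lip_I\), whose inverse is bounded uniformly in \(\tau\). The same then holds with \(\xi\) in place of \(E\). Hence \(E=\xi q+\rho\), where \(q-1\) and \(\rho\) are \(O(\|\eta\|_\tau)\). So \(q\) is a unit, and the coefficients of \(\rho\) lie in \(p^2W\). Therefore
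\[
\xi q=E-\rho=\sum_{0\leq m\leq e}c_mX^m
\]
is a primitive element of degree one of \(W(\Oc_F)\), whose zero lies on the circle \(r=1/e\). The statement follows from the correspondence between such elements and untilts~\cite[Chapitre~3]{FF}.

(3) Let \(x^m\) be the image of \(X^m\) in \(F^\sharp\), so that \(|x^m|=p^{-m/e}\). The number \(c=\sup_m|mc_mx^m|\) is non-zero, and it is finite because \(\rho\) is Lipschitz. Put
\[
P_n(Z)=\sum_{m\in p^{-n}\Z}c_mZ^{mp^n}\in W[Z],\qquad P_n\big(x^{1/p^n}(1+w)\big)=\sum_i\beta_iw^i .
\]
Since \(\sum_mc_mx^m=0\), we have \(|\beta_0|\leq cp^{-n-1}\). The non-zero terms of \(\beta_1\) have distinct valuations, so \(|\beta_1|\geq cp^{-n-1/2}\) for large \(n\). Finally \(|\binom Ni|\leq|N|/|i|\leq i|N|\), so \(|\beta_i|\leq icp^{-n}\) for \(i\geq1\). By the Newton polygon, the number \(d_n\) of roots with \(|w|\leq p^{-1/2}\) satisfies \(d_n\geq1\) and \(d_np^{-d_n/2}\geq p^{-1}\). In particular \(d_n\) is bounded.

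The product of the corresponding roots of \(P_n\) is algebraic and lies in \(F^\sharp\). It has the form \(x^{d_n/p^n}(1+w)\) with \(|w|\leq p^{-1/2}\). Roots of \(1+w\) of order prime to \(p\) exist in \(F^\sharp\). Taking such roots and then powers, and letting \(n\) grow, we see that every \(x^m\) is within \(p^{-1/2}|x^m|\) of \(L_\eta\). Now every non-zero element of \(F^\sharp\) is some \(x^m\) times a unit, and \(\Oc_{F^\sharp}/p\) is spanned over \(\mathbf k\) by the \(x^m\) with \(m\geq0\). So every \(y\in F^\sharp\) is within \(p^{-1/2}|y|\) of \(L_\eta\), and \(L_\eta\) is dense.
\end{proof}

We fix a \(K\)-embedding of \(L=L_\eta\) in \(\Qpbar\); for \(\eta=0\) we recover \(K_\infty\). Then \(\Cp^\flat\) is a completed algebraic closure of \(F\), and \(B_I/\xi^i=\Bb_i^{G_L}\). The ring \(B_I\) is the ring of \(G_L\)-invariants of its analogue \(\tilde B_I\) for \(\Cp^\flat\)~\cite[Chapitre~7]{FF}. The element \(t\) has a single zero on the annulus, and this zero is simple, so \(t\) and \(\xi\) generate the same ideal of \(\tilde B_I\). Consequently, if \(V\) is crystalline, each element of \((\Be\otimes V)^{G_L}\) restricts to an element \(x\in B_I[1/\xi]\otimes_{K_0}\Dcris(V)\) such that
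\begin{equation}\label{eq:Phi}
\Phi(x):=x|_a-\varphi(x|_{pa})=0 .
\end{equation}

\begin{lemma}\label{lem:algebraic}
Let \(j\geq0\) and \(y\in L_\eta\). The image of \(y\) in \(B_I/\xi^{j+1}\) has a lift \(\tilde y\in\Lip_I\), and \(\Res(f\,d\tilde y)=0\) for all \(f\in\xi^{-j}B_I\).
\end{lemma}
\begin{proof}
Let \(Q\) be the minimal polynomial of \(y\) over \(\Qp\). Choose a lift \(y_1\in B_I\), and \(u,q_1,q_2\in B_I\) such that
\[
Q(y_1)=\xi^{j+1}q_1,\qquad Q'(y_1)u=1+\xi^{j+1}q_2 .
\]
Replace \(y_1,u,q_1,q_2\) by finite sums at distance \(\leq\epsilon\), and call \(y_0\) the first of them. Both identities then hold up to Lipschitz errors of norm \(O(\epsilon)\) for \(\|\cdot\|_0\). Choose \(\tau\) such that \(\|\cdot\|_\tau=\|\cdot\|_0\) on these errors and on the four sums. The ideal \(\xi^{j+1}\Lip_I\) is closed, because \(\xi\) is a unit on the boundary circles. In the quotient Banach algebra, \(Q(y_0)=O(\epsilon)\) and \(Q'(y_0)^{-1}=O(1)\). Newton's method gives \(\tilde y=y_0+O(\epsilon)\) with \(Q(\tilde y)=\xi^{j+1}q\) and \(q\in\Lip_I\). As \(Q\) has finitely many roots in \(\Bb_{j+1}\), the element \(\tilde y\) lifts \(y\) when \(\epsilon\) is small.

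Now \(f-fuQ'(\tilde y)\in B_I\). Therefore
\[
\Res(f\,d\tilde y)=\Res\big(fu\,dQ(\tilde y)\big)=\Res(fu\xi^{j+1}dq)+(j+1)\Res(fuq\xi^jd\xi)=0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:image}
Let \(V\) be a \(p\)-adic representation of \(G_K\), with image \(\mathcal G\). Replace \(K\) by its unramified extension of degree \(n\), where \(n\) is a large prime number. Then \(\pi\) can be chosen so that \(G_{L_\eta}\) maps onto \(\mathcal G\) for all small \(\eta\).
\end{lemma}
\begin{proof}
A large prime \(n\) does not divide the order of \(\mathcal G\), so the image is still \(\mathcal G\). A compact \(p\)-adic Lie group has finitely many maximal open subgroups. Their fixed fields \(K'\) form a set stable under conjugation, whose size and degrees do not depend on \(n\). We must ensure that no \(K'\) embeds in \(L_\eta\) over \(K\).

Suppose that \(K'\subseteq K(\pi^{1/p^s})\), with index \(p^r<p^s\). The norm of \(\pi^{1/p^s}\) to \(K'\), raised to the power \(p^{s-r}\), is \(\pi\) times a root of unity of \(p\)-power order. So \(\pi\) lies in the kernel of
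\[
K^\times/K^{\times p}\to K'^\times/\mu_{p^\infty}(K')K'^{\times p}.
\]
By Kummer theory, this kernel has order at most \(p[K':K]\). The uniformisers fill at least \(p^n\) classes. For large \(n\), we can therefore choose \(\pi\) such that \(K_\infty\) contains no \(K'\).

Let \(Q(\pi,Z)\), with \(Q\in W[X,Z]\), be the minimal polynomial of an integral generator of some \(K'\). It has no root in \(\hat K_\infty\), so its absolute value is bounded below there. Suppose that it has a root in \(F^\sharp\), and lift this root to \(y\in W(\Oc_F)\). Then \(Q(Y,y)=\xi q\), and \(\|q\|_0=O(1)\), as one sees on the boundary circles. Hence \(Q(X,y)=Eq+O(\|\eta\|_0)\). Reducing modulo \(E\) gives a contradiction for small \(\eta\).
\end{proof}

\section{Deformation of sections}\label{sec:deform}

In this section, \(V\) is as in Theorem~\ref{thm:A} and has dimension \(d\). We choose \(K\) and \(\pi\) as in Lemma~\ref{lem:image}, with \(n>d\). Put
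\[
j=k-1\geq1,\qquad U=V^*(1),\qquad D=\Dcris(U).
\]
The weights of \(U\) are \((1,\dots,1,-j)\). Thus \(\Fil^{-1}D_K=D_K\), \(\Fil^{j+1}D_K=0\), and \(\Fil^0D_K=\Fil^jD_K\) is a line \(K\ell\). Since \(K_0[X]/E^k=K[X]/(X-\pi)^k\), there is \(\tl\in K_0[X]\otimes D\) with \(\tl\equiv\ell\bmod(X-\pi)^k\). Its derivative \(\tl'\) is divisible by \(E^j\). We put \(R=\tl/E^j\).

\subsection{A continuous section}

\begin{lemma}\label{lem:seed}
There are \(s^*\in B_I\otimes D\) and \(h^*\in B_I\setminus EB_I\) such that \(\Phi(s^*+h^*R(X))=0\).
\end{lemma}
\begin{proof}
The representation \(U\) is irreducible, and it has a positive weight because \(d\geq2\). By (F3), the slopes of \(\Ec=\Ec_+(U)\) are positive, hence at least \(1/d\).

Let \(\mathcal N\) be the kernel of the map from \(\Oc\otimes_{\Qp}\Q_{p^n}\) to the skyscraper sheaf \(\Cp\) at \(\infty\) given by the inclusion \(\Q_{p^n}\subseteq K\). It is equivariant, has rank \(n\) and degree \(-1\), and has no non-zero section. Its slopes are therefore negative, and so it is semistable of slope \(-1/n\). Hence the slopes of \(\Ec\otimes\mathcal N\) are positive. By (F3), the map
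\[
E_+(U)^{G_{K_\infty}}\otimes\Q_{p^n}\to(\Ec|_\infty)^{G_{K_\infty}}
\]
is surjective. By (F2), the invariant sections therefore span the fibre \(\Ec|_\infty\). The lattice of \(\Ec\) at \(\infty\) is \(\BdR\otimes_{K_0}D+t^{-j}\BdR\ell\), so some invariant section has a pole of order exactly \(j\). Its restriction to the annulus has the required form, by \eqref{eq:Phi} for \(\eta=0\).
\end{proof}

\subsection{The linear equation}

\begin{proposition}\label{prop:linear}
For every \(\tau\in(0,1]\) and \(g\in\Lip_a\otimes D\), there are \(s\in\Lip_I\otimes D\) and \(u\in\Lip_I\) such that
\[
\Phi(s+uE^{-k}\tl)=g,\qquad\|s\|_\tau,\ \|u\|_\tau=O(\|g\|_\tau).
\]
\end{proposition}
\begin{proof}
The filtered module \(\Dcris(V^*)\) is \(D\), with Frobenius \(p\varphi\), with \(\Fil^0=D_K\), and with \(\Fil^1=\Fil^k=K\ell\). Kisin attaches to it a vector bundle on the open unit disc, obtained by modifying the constant bundle \(D\) at the zeros of the \(\varphi^i(E)\), \(i\geq0\), according to the filtration. He proves that this bundle has a basis in which the matrix \(A\) of Frobenius, and also \(E^NA^{-1}\) for some \(N\), have entries in \(W[\![X]\!]\)~\cite[\S1.2, Theorem~1.3.8, Lemma~1.3.13]{Ki}. On the annulus \(I\), the bundle is generated by \(D\) and \(E^{-k}\tl\). Passing between these generators and Kisin's basis involves only series with integer exponents, and so changes norms by factors independent of \(\tau\). It therefore suffices to solve
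\[
f|_a-\mathcal T(f|_{pa})=g,\qquad\mathcal T=p^{-1}A\varphi,
\]
for \(g\in\Lip_a^d\), with \(f\in\Lip_I^d\) and \(\|f\|_\tau=O(\|g\|_\tau)\).

Write \(g=g^++g^-\), where the exponents of \(g^+\) are \(>1\) and those of \(g^-\) are \(\leq1\). Then \(|g^+|_{r,\tau}\leq p^{a-r}\|g\|_\tau\) for \(r\geq a\), and \(|g^-|_{r,\tau}\leq p^a\|g\|_\tau\) for \(0<r\leq a\). Put
\[
f=\sum_{i\geq0}\mathcal T^ig^+-\sum_{i\geq1}\mathcal T^{-i}g^- .
\]
Let \(r\in I\). By \eqref{eq:phi}, \(|\mathcal T^ig^+|_{r,\tau}\leq p^{i+a-p^ia}\|g\|_\tau\), so the first series converges and satisfies the bound. Next,
\[
\mathcal T^{-i}g^-=p^i\varphi^{-i}(A_ig^-),\qquad A_i=\varphi^{i-1}(A^{-1})\cdots\varphi(A^{-1})A^{-1}.
\]
For \(0<r'\leq a\) we have \(|A^{-1}|_{r',0}\leq p^{Ner'}\). The matrix \(A_i\) has integer exponents, so \(|A_i|_{r/p^i,\tau}\leq p^{Ner/(p-1)}\). In \eqref{eq:phi}, each application of \(\varphi^{-1}\) loses a factor \(p\), and the factor \(p^i\) compensates for this loss exactly. Hence
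\[
|\mathcal T^{-i}g^-|_{r,\tau}=O(\|g\|_\tau),\qquad|\mathcal T^{-i}g^-|_{r,0}=O(p^{-i}\|g\|_0),
\]
uniformly in \(i\). The second series thus converges in \(B_I^d\), and its sum is Lipschitz with the required bound. The equation holds by telescoping.
\end{proof}

\subsection{The non-linear equation}

\begin{proposition}\label{prop:section}
There are \(\eta,h\in\Lip_I\) and \(s\in\Lip_I\otimes D\), with \(\eta\) arbitrarily small, such that \(h\) is invertible in \(B_I/\xi\) and
\[
S=s+hR(Y)=s+h\,\xi^{-j}\,\tl(Y)
\]
satisfies \(\Phi(S)=0\).
\end{proposition}
\begin{proof}
Take \(s^*\) and \(h^*\) from Lemma~\ref{lem:seed}. As \(B_I/E\) is a field and \(j\neq0\), there are \(\alpha^*,\beta^*\in B_I\) with
\begin{equation}\label{eq:bezout}
E\beta^*-jE'h^*\alpha^*=1.
\end{equation}
Let \(\epsilon>0\) be small. Choose finite sums \(s_0,h_0,\alpha,\beta\) within \(\epsilon\) of \(s^*,h^*,\alpha^*,\beta^*\). Choose \(\tau=p^{-l}\), where all their exponents lie in \(p^{-l}\Z\). On series with exponents in \(p^{-l}\Z\), we have \(\|\cdot\|_\tau=\|\cdot\|_0\). In the iteration below, \(\|\cdot\|\) means \(\|\cdot\|_\tau\), and \(C\geq1\) is a constant independent of \(\epsilon\) and \(\tau\).

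For \(x=(s,h,\eta)\), put \(\Psi(x)=\Phi(s+hR(X+\eta))\in\Lip_a\otimes D\). At the point \(x_0=(s_0,h_0,0)\), we have
\begin{equation}\label{eq:N1}
\|\Psi(x_0)\|\leq C\epsilon.
\end{equation}
The differential of \(\Psi\) at \(x_0\) is
\[
\mathcal L(\dot s,\dot h,\dot\eta)=\Phi\big(\dot s+\dot hR(X)+h_0\dot\eta R'(X)\big).
\]
The rational function \(R\) has no pole on the two boundary circles, and \(\|h_0\|=O(1)\). Taylor's formula on these circles gives
\begin{equation}\label{eq:N2}
\|\Psi(x')-\Psi(x)-\mathcal L(x'-x)\|\leq C\max(\|x-x_0\|,\|x'-x_0\|)\,\|x'-x\|
\end{equation}
on a ball around \(x_0\) whose radius is independent of \(\epsilon\) and \(\tau\).

Let \(g\in\Lip_a\otimes D\), and let \((s,u)\) be given by Proposition~\ref{prop:linear}. Put
\[
\dot x(g)=\big(s-h_0\alpha u\,\tl'/E^j,\ \beta u,\ \alpha u\big).
\]
Since \(R'=\tl'/E^j-jE'E^{-k}\tl\), we have
\[
\mathcal L(\dot x(g))=\Phi\big(s+(E\beta-jE'h_0\alpha)\,uE^{-k}\tl\big).
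\]
By \eqref{eq:bezout}, it follows that
\begin{equation}\label{eq:N3}
\|\dot x(g)\|\leq C\|g\|,\qquad\|\mathcal L(\dot x(g))-g\|\leq C\epsilon\|g\|.
\end{equation}

Define \(x_{i+1}=x_i-\dot x(\Psi(x_i))\). If \(\epsilon\) is small, and in particular \(C^3\epsilon<1\), then \eqref{eq:N1}, \eqref{eq:N2} and \eqref{eq:N3} give by induction
\[
\|x_i-x_0\|\leq C^2\epsilon,\qquad\|\Psi(x_{i+1})\|\leq C^3\epsilon\,\|\Psi(x_i)\|.
\]
So \(x_i\) converges to a zero \((s,h,\eta)\) of \(\Psi\), with \(\|\eta\|\leq C^2\epsilon\). Finally, \(\xi\beta^*-jE'h\alpha^*\) is within \(O(\epsilon)\) of \(1\) for \(\|\cdot\|_0\). It is therefore a unit of \(B_I\), and \(h\) is invertible modulo \(\xi\).
\end{proof}

\section{Bloch--Kato groups over perfectoid fields}\label{sec:main}

\subsection{Constraints on exceptional representations}

\begin{proposition}\label{prop:rankone}
Assume that \(\hat L\) is perfectoid and that \(V\) is de Rham, and let \(z\in N(L,V)\). The image of \(\bigoplus_{i\geq1}(\Cp\otimes V)_i\) in \(\Cp\otimes V_z\) has dimension at most one, and the image of \((\Cp\otimes V)_1\) is zero.
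\end{proposition}
\begin{proof}
If \(L'/L\) is finite, then \(\cores\circ\,\delta=\delta\circ\Tr_{L'/L}\), so \(z\circ\cores\in N(L',V)\). By Lemma~\ref{lem:minimal}, we may therefore assume the hypotheses of Proposition~\ref{prop:independent}.

Let \(\xi\) generate the kernel of \(\theta\) on \(W(\Oc_{\hat L}^\flat)\). Let \(i\geq1\) and \(x\in\Fil^{-i}\DdR(V)\). The element \(\xi^{i-1}x\) defines an invariant vector of \(\Cp(-1)\otimes V\), and these vectors span \((\Cp\otimes V)_i(-1)\). Let \(w\in\mathcal W\) be its image. The form \(\Lambda(b)=z(\delta(bx))\) on \(\Bb_i^{G_L}\) is continuous and vanishes on \(L\), and \(\lambda_w(c)=\Lambda(\xi^{i-1}c)\) for \(c\in\hat L\). By Proposition~\ref{prop:horizontal}, the form \(\lambda_w^*\) is horizontal, and it is zero if \(i=1\). Any two horizontal forms are dependent over \(\KK^\partial\). By Proposition~\ref{prop:independent}, any two of the vectors \(w\) are therefore dependent over \(\hat L\), and \(w=0\) if \(i=1\).
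\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:dual}, there is a non-zero \(z\in N(L,V)\). As \(V\) is irreducible under \(G_L\), we have \(V_z=V\), and Proposition~\ref{prop:rankone} gives (1).

Let \(V'\) be exceptional over \(L\), and let \(z'\in N(L,V')\) be non-zero. The sum \(V\oplus V'\) has two positive weights. By Proposition~\ref{prop:rankone}, the form \(z+z'\) kills the cohomology of a non-zero \(G_L\)-subrepresentation. This subrepresentation meets \(V\) and \(V'\) trivially, because they are irreducible and \(z,z'\) are non-zero. So it is the graph of a \(G_L\)-isomorphism \(f:V'\to V\), and \(z'=-z\circ f\). This proves (2). Taking \(V'=V\), we see that \(f\mapsto z\circ f\) is a bijection from the division algebra \(\End_{G_L}(V)\) to \(N(L,V)\). Lemma~\ref{lem:dual} gives (3).
\end{proof}

\subsection{Existence of exceptional fields}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
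We keep the notation of section~\ref{sec:deform}. Take \(\eta\), \(h\) and \(S\) as in Proposition~\ref{prop:section}, and put \(L=L_\eta\). Statements (1) and (2) follow from Proposition~\ref{prop:untilt} and Lemma~\ref{lem:image}. By Lemma~\ref{lem:dual} and Theorem~\ref{thm:B}, it remains to show that \(N(L,V)\neq0\).

Let \(\langle\,,\rangle:\Dcris(V)\times D\to K_0\) be the natural pairing. It satisfies \(\langle\varphi x,\varphi y\rangle=p^{-1}\sigma\langle x,y\rangle\). The orthogonal of \(\ell\) is \(\Fil^0\DdR(V)\). So \(x\mapsto\langle x,\ell\rangle\) identifies \(\hat t_V\) with \(\Bb_k\), and \(t_V\otimes_KL\) with \(L\). For \(b\in B_I\), put
\[
\Lambda(b)=\Res\big(b\,d(h\xi^{-j})\big)=\Res(b\xi^{-j}dh)-j\Res(bh\xi^{-k}d\xi).
\]
This is a continuous linear form on \(B_I/\xi^k=\Bb_k^{G_L}\). It has the following three properties.

\emph{It is non-zero.} Choose \(h'\in B_I\) with \(hh'\equiv1\bmod\xi\). By Proposition~\ref{prop:untilt},
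\[
\Lambda(\xi^jh')=-j\Res(\xi^{-1}d\xi)=-j[K:\Qp].
\]

\emph{It vanishes on \(L\).} For \(y\in L\), \eqref{eq:rules} and Lemma~\ref{lem:algebraic} give
\[
\Lambda(y)=-\Res(h\xi^{-j}d\tilde y)=0.
\]

\emph{It vanishes on the image of \(E_+(V)^{G_L}\).} The weights of \(V\) are \(\geq0\), so the lattice of \(\Ec_+(V)\) is \(\BdR\otimes_K\DdR(V)\). An element of \(E_+(V)^{G_L}\) therefore restricts to some \(x\in B_I\otimes\Dcris(V)\) with \(\Phi(x)=0\). Since \(\Phi(S)=0\), \eqref{eq:rules} gives
\[
\int_a\langle x,dS\rangle=\int_a\langle\varphi x,d\varphi S\rangle=\sigma\Big(\int_{pa}\langle x,dS\rangle\Big),
\]
and hence \(\Res\langle x,dS\rangle=0\). On the other hand,
\[
\Res\langle x,dS\rangle=\Res\langle x,ds\rangle+\Res\big(h\langle x,\xi^{-j}\tl'(Y)\rangle\,dY\big)+\Lambda\big(\langle x,\tl(Y)\rangle\big).
\]
The first term vanishes because \(s\) has no pole, and the second because \(E^j\) divides \(\tl'\). As \(\tl(Y)\equiv\ell\) modulo \(\xi^k\BdR\), we conclude that \(\Lambda(\langle x,\ell\rangle)=0\).

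By (F3), \(\HH^1(L,E_+(V))=0\). So \(\delta:\Bb_k^{G_L}\to\HH^1(L,V)\) is surjective, and its kernel is the image of \(E_+(V)^{G_L}\). Thus \(\Lambda=z\circ\delta\) for a non-zero linear form \(z\), which vanishes on \(\delta(t_V\otimes_KL)\).

It remains to see that \(z\) is bounded. The coboundary map from \(E_+(V)\) to the Banach space of continuous cocycles \(G_L\to E_+(V)\) is surjective, hence open. The cocycles with values in \(T\) form a bounded set, so they are the coboundaries of the elements of a bounded subset of \(E_+(V)\). The image of \(\HH^1(L,T)\) is thus contained in the image under \(\delta\) of a bounded subset of \(\Bb_k^{G_L}\), on which \(\Lambda\) is bounded. Hence \(z\in N(L,V)\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Theorem~\ref{thm:A} shows that (1) implies (2), and Theorem~\ref{thm:B} gives the converse.
\end{proof}

\begin{thebibliography}{99}
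\bibitem{Ax} J. Ax, \emph{On Schanuel's conjectures}, Ann. of Math. 93 (1971), 252--268.
\bibitem{Be1} L. Berger, \emph{Repr\'esentations de de Rham et normes universelles}, Bull. Soc. Math. France 133 (2005), 601--618.
\bibitem{Be2} L. Berger, \emph{K\"ahler differentials and \(\Zp\)-extensions}, arXiv:2304.09739.
\bibitem{Be3} L. Berger, \emph{Universal norms and de Rham representations}, arXiv:2609.09862.
\bibitem{BK} S. Bloch and K. Kato, \emph{\(L\)-functions and Tamagawa numbers of motives}, The Grothendieck Festschrift I, Birkh\"auser, 1990, 333--400.
\bibitem{CG} J. Coates and R. Greenberg, \emph{Kummer theory for abelian varieties over local fields}, Invent. Math. 124 (1996), 129--174.
\bibitem{Col} P. Colmez, \emph{Une construction de \(\BdR\)}, Rend. Semin. Mat. Univ. Padova 128 (2012), 109--130.
\bibitem{FF} L. Fargues and J.-M. Fontaine, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge \(p\)-adique}, Ast\'erisque 406 (2018).
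\bibitem{Fo} J.-M. Fontaine, \emph{Presque \(\Cp\)-repr\'esentations}, Doc. Math., Extra Volume Kato (2003), 285--385.
\bibitem{IZ} A. Iovita and A. Zaharescu, \emph{Galois theory of \(\BdR\)}, Compositio Math. 117 (1999), 1--31.
\bibitem{KL} K. Kedlaya and R. Liu, \emph{Relative \(p\)-adic Hodge theory: foundations}, Ast\'erisque 371 (2015).
\bibitem{Ki} M. Kisin, \emph{Crystalline representations and \(F\)-crystals}, Algebraic geometry and number theory, Progr. Math. 253, Birkh\"auser, 2006, 459--496.
\bibitem{PR} B. Perrin-Riou, \emph{Repr\'esentations \(p\)-adiques et normes universelles. I. Le cas cristallin}, J. Amer. Math. Soc. 13 (2000), 533--551.
\bibitem{Po1} G. Ponsinet, \emph{Universal norms and the Fargues--Fontaine curve}, Math. Ann. 392 (2025), 2853--2912.
\bibitem{Po2} G. Ponsinet, \emph{Bloch--Kato groups over perfectoid fields and Galois theory of \(p\)-adic periods}, arXiv:2412.00227.
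\bibitem{Po3} G. Ponsinet, \emph{On a characterisation of perfectoid fields by Iwasawa theory}, arXiv:2507.21801.
\bibitem{Ta} J. Tate, \emph{\(p\)-divisible groups}, Proceedings of a conference on local fields, Springer, 1967, 158--183.
\end{thebibliography}
\end{document}
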